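# On a Lagrangian 1-form of full rank for Calogero's goldfish model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known discrete-time Lagrangian 1-form of the rational $N$-body goldfish system has rank one: all of its lattice directions follow a single trajectory. We extend it, by explicit Lagrangians, to a 1-form with $N$ independent directions, the largest possible number. The discrete goldfish equation holds in every direction, and the closure relation is proved for all $N$. Continuum limits give the corresponding semi-discrete and continuous 1-forms. We show that the resulting hierarchy is the only translation-invariant completion of the goldfish flow by goldfish flows. A discrete 1-form of rank $N$ is also obtained for the hyperbolic system, and the rational solution is connected to the lattice CKP equation.

## 1 Introduction

An integrable equation usually belongs to a family of compatible equations, each with its own time. The multiform theory of Lobb and Nijhoff [1] describes such a family by one variational principle. For mechanical systems the action is the integral of a 1-form along a curve in the space of times, and the closure relation says that, on solutions, the action depends only on the end points. This structure is known for the Calogero-Moser system [2], the Ruijsenaars-Schneider system [3] and Toda-type systems [4]. A general theory was given by Suris [5].

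Calogero's goldfish system [6] and its time discretisation [7] are

$$\ddot x_i=2\sum_{j\ne i}\frac{\dot x_i\dot x_j}{x_i-x_j},\tag{1.1}$$

$$\prod_{j=1}^N\frac{x_i-\tilde x_j}{x_i-\underset{\sim}{x}{}_j}=-1,\tag{1.2}$$

where upper and lower tildes denote forward and backward shifts. Jairuk, Yoo-Kong and Tanasittikosol [8] gave a Lagrangian 1-form whose lattice directions all obey (1.2), and they observed that its Lax matrix yields only one integral.

Later work has concerned continuous time. Piensuk and Yoo-Kong [9] studied the rational and hyperbolic Hamiltonian hierarchies of [7]. Kongkoom, Nijhoff and Yoo-Kong [10] determined potentials from a two-time ansatz. Jairuk, Kongkoom and Yoo-Kong [11] noticed that the second continuous Lagrangian of [8] gives a degenerate constraint, and repaired it. In continuous time a complete set of commuting Hamiltonians already leads to a closed 1-form [5]. In discrete time one needs explicit generating functions for independent commuting maps. The generating functions known to us are the pairwise ones of [7, 8] and the related Bäcklund transformations of Hallnäs and Ruijsenaars [12]. We know of no discrete goldfish 1-form with $N$ independent directions.

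In this paper we construct one. The flows of [8] turn out to be proportional to each other. We add $N-1$ new Lagrangians, whose flows are independent and still obey (1.2), and we prove the closure relation (Theorem 1). We then show that these flows are essentially unique (Theorem 2), and we carry the construction over to the hyperbolic system (Theorem 3).

Our starting point is Ruijsenaars' duality between the goldfish system and the open Toda chain [13], which builds on Moser's work [14]; see also [15]. The action-angle variables used below come from that duality. It is also known that a rank-one linear motion of a matrix produces goldfish motion of its eigenvalues [16]. The new elements are the Lagrangians, their closure relations and the uniqueness theorem.

Section 2 treats discrete time. The partial and full continuum limits are taken in sections 3 and 4, and section 4 also contains the uniqueness theorem. Section 5 deals with the hyperbolic system and section 6 with lattice equations of KP type. Section 7 is a summary.

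## 2 The discrete-time goldfish system and independent commuting flows

We take real positions $x_1<\dots<x_N$ and put $P(z)=\prod_i(z-x_i)$. Equations (1.1) and (1.2) are equivalent, respectively, to

$$\ddot P=0,\qquad \tilde P-2P+\underset{\sim}{P}=0.\tag{2.1}$$

Indeed, both left-hand sides have degree less than $N$, and (1.1), (1.2) say that they vanish at every $x_i$.

***The rank of a 1-form***: Let $T_\alpha$ be the shift in the lattice direction $\alpha$. We define the *rank* as the generic rank of the matrix $\big((T_\alpha P)(x_i)\big)_{\alpha,i}$ on solutions. It is the number of linearly independent increments $P-T_\alpha P$, and it is at most $N$.

In [8], two directions with parameters $p,q$ and shifts $\tilde{\ }$, $\hat{\ }$ are linked by the constraint $p\tilde P(x_i)=q\hat P(x_i)$. Hence $p(P-\tilde P)=q(P-\hat P)$. By (2.1) this polynomial, say $V$, is constant in both directions, so

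$$P(n,m)=P(0,0)-\Big(\frac np+\frac mq\Big)V.\tag{2.2}$$

That 1-form therefore has rank one, however many directions are used.

***Phase space***: Let $\mathcal M$ be the set of $(x,\pi)$ with $x$ ordered and $\pi\in\mathbb R^N$. We set

$$\theta=\sum_i\pi_i\,dx_i,\qquad r_i=\frac{e^{\pi_i}}{|P'(x_i)|},\qquad \langle A,B\rangle=\sum_ir_iA(x_i)B(x_i).\tag{2.3}$$

Let $U_0=1,U_1,\dots,U_{N-1}$ be the monic orthogonal polynomials for this scalar product. Put $U_N=P$ and $h_k=\langle U_{k-1},U_{k-1}\rangle$. We use the following classical facts [17, 14, 15]. Each $U_k$ has real simple zeros, consecutive ones have no common zero, and

$$U_k=(z-b_k)U_{k-1}-\frac{h_k}{h_{k-1}}U_{k-2},\tag{2.4}$$

with the last term absent for $k=1$. The map $(x,\pi)\mapsto(b,h)$ is an analytic diffeomorphism of $\mathcal M$ onto $\mathbb R^N\times\mathbb R_{>0}^N$. Finally,

$$H_k:=h_1\cdots h_k=\sum_{|I|=k}\ \prod_{i\in I}r_i\prod_{i<j\in I}(x_i-x_j)^2.\tag{2.5}$$

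Here $H_1=h_1=\sum_ir_i$ is the goldfish Hamiltonian, and $H_N=e^\Pi$, where $\Pi=\sum_i\pi_i$ generates translations.

Let $J$ be the symmetric tridiagonal matrix with diagonal entries $b_k$ and off-diagonal entries $\sqrt{h_{k+1}/h_k}$. Then $U_k$ is the characteristic polynomial of its upper left $k\times k$ block. Let $W_k$ be that of the complementary block, so that $W_0=P$ and $W_N=1$. With the convention $h_{N+1}=0$, expansion of determinants gives

$$W_{k-1}=(z-b_k)W_k-\frac{h_{k+1}}{h_k}W_{k+1},\tag{2.6a}$$

$$P=U_kW_k-\frac{h_{k+1}}{h_k}U_{k-1}W_{k+1},\qquad \frac{\partial P}{\partial b_k}=-U_{k-1}W_k.\tag{2.6b}$$

The matrix $O_{ki}=\sqrt{r_i/h_k}\,U_{k-1}(x_i)$ is orthogonal, and (2.4) says that $J=OXO^T$ with $X=\mathrm{diag}(x_i)$. Computing the $(k,k)$ entry of $(z-J)^{-1}$ in two ways, we get

$$h_k\frac{U_{k-1}(z)W_k(z)}{P(z)}=\sum_i\frac{r_iU_{k-1}(x_i)^2}{z-x_i}.\tag{2.7}$$

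We shall also need the generating function of this change of variables. Let $f(\xi)=\xi\ln|\xi|-\xi$, with $f(0)=0$. This function is odd and $f'(\xi)=\ln|\xi|$.

Let $(y,\rho)$ be the positions and momenta of the $(N-1)$-body system with data $(b_k,h_k)_{k\ge2}$, so that the $y_a$ are the zeros of $W_1$. The residues of (2.7) for $k=1$, together with (2.6a), give

$$e^{\pi_i}=h_1|W_1(x_i)|,\qquad e^{\rho_a}=h_2|W_2(y_a)|=h_1|P(y_a)|.$$

Since $b_1=\sum_ix_i-\sum_ay_a$, it follows that

$$d\sum_{i,a}f(x_i-y_a)=\theta-\sum_a\rho_a\,dy_a-\ln h_1\,db_1.$$

By induction on $N$,

$$\theta=\sum_{k=1}^N\ln h_k\,db_k+dS,\qquad S=\sum_{k=1}^{N-1}\ \sum_{W_{k-1}(\xi)=0}\ \sum_{W_k(\xi')=0}f(\xi-\xi').\tag{2.8}$$

Thus $(b,\ln h)$ are canonical variables, as shown in [13]. The function $S$ is the classical counterpart of the Mellin-Barnes integrand for Toda eigenfunctions [18].

***Discrete Lagrangians***: Fix $k\in\{1,\dots,N\}$ and $p>0$. To an edge $(x,\tilde x)$ we attach real variables $u_1<\dots<u_{k-1}$, and we write $U(z)=\prod_a(z-u_a)$ and $\delta=\sum_i(\tilde x_i-x_i)$. We define

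$$\mathscr L_{k,p}(x,\tilde x;u)=\sum_{i,j=1}^Nf(\tilde x_j-x_i)+\delta\ln p-2\sum_{a=1}^{k-1}\sum_{i=1}^N\big[f(\tilde x_i-u_a)-f(x_i-u_a)\big].\tag{2.9}$$

For $k=1$ this is the Lagrangian of [8] written with real logarithms, up to an overall sign and the total difference $N\delta$. All the $\mathscr L_{k,p}$ are translation invariant.

An edge is called *admissible* if $x_1<\tilde x_1<x_2<\dots<x_N<\tilde x_N$ and no $u_a$ lies in an interval $[x_i,\tilde x_i]$. On an admissible edge,

$$\tilde P(x_i)/P'(x_i)<0,\qquad \tilde P(u_a)/P(u_a)>0.$$

The equations $\pi_i=-\partial\mathscr L/\partial x_i$, $\tilde\pi_i=\partial\mathscr L/\partial\tilde x_i$ and $\partial\mathscr L/\partial u_a=0$ then read

$$e^{\pi_i}U(x_i)^2=p\,|\tilde P(x_i)|,\tag{2.10a}$$

$$e^{\tilde\pi_i}U(\tilde x_i)^2=p\,|P(\tilde x_i)|,\tag{2.10b}$$

$$\tilde P(u_a)=P(u_a).\tag{2.10c}$$

The $u_a$ add no degrees of freedom, since by (2.10c) they are $k-1$ of the $N-1$ zeros of $P-\tilde P$.

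***The $k$-th discrete flow***: We now solve (2.10) on an admissible edge. By (2.10c) we have $P-\tilde P=\delta\,UW$, with $W$ monic of degree $N-k$. Equation (2.10a) becomes

$$r_iU(x_i)^2=-p\frac{\tilde P(x_i)}{P'(x_i)}=p\delta\,\frac{U(x_i)W(x_i)}{P'(x_i)}.$$

Lagrange interpolation therefore gives

$$\langle U,z^j\rangle=p\delta\sum_i\frac{x_i^jW(x_i)}{P'(x_i)}=\begin{cases}0,&0\le j\le k-2,\\ p\delta,&j=k-1.\end{cases}$$

Hence $U=U_{k-1}$ and $\delta=h_k/p$. By partial fractions and (2.7),

$$\frac{\tilde P}{P}=1-\frac1p\sum_i\frac{r_iU_{k-1}(x_i)^2}{z-x_i}=1-\frac{h_k}{p}\frac{U_{k-1}W_k}{P}.\tag{2.11}$$

In view of (2.6b), the $\tilde x_i$ are the positions produced by the map

$$\Phi_{k,p}:\quad b_k\mapsto b_k+\frac{h_k}{p},\qquad\text{all other } b_l \text{ and all } h_l \text{ unchanged}.\tag{2.12}$$

This map does not change $U_{k-1}$ or $W_k$. By the residues of (2.7) at the image point, its momenta satisfy

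$$e^{\tilde\pi_i}U_{k-1}(\tilde x_i)^2=h_k|U_{k-1}(\tilde x_i)W_k(\tilde x_i)|=p\,|P(\tilde x_i)|,$$

which is (2.10b). So (2.10) forces $(\tilde x,\tilde\pi)=\Phi_{k,p}(x,\pi)$.

For the converse, call a point of $\mathcal M$ *$k$-regular* if $U_{k-1}$ and $P$ have no common zero. Apply $\Phi_{k,p}$ to such a point, and let the $u_a$ be the zeros of $U_{k-1}$. Then (2.11) holds, and all its residues are negative. The function $\tilde P/P$ therefore increases from $-\infty$ to $+\infty$ on each interval $(x_i,x_{i+1})$, and from $-\infty$ to $1$ on $(x_N,\infty)$. So $x$ and $\tilde x$ interlace, and $\tilde P/P$ is negative on $(x_i,\tilde x_i)$. It equals $1$ at each $u_a$. The edge is thus admissible and satisfies (2.10).

By (2.6b), a point is $k$-regular exactly when $U_{k-1}$ and $W_k$ are coprime. These polynomials come from disjoint blocks of $J$. Hence regularity does not depend on $b_k$, and it fails only on a null set.

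***Commutativity and exact solution***: Consider a lattice $\mathbb Z^M$ in which direction $\alpha$ carries the Lagrangian $\mathscr L_\alpha=\mathscr L_{k_\alpha,p_\alpha}$. The action of a lattice path is the sum of the Lagrangians of its edges, with a minus sign for edges traversed backwards. A *solution* is a configuration with admissible edges for which the action of every path is stationary with respect to the edge variables and the positions at interior vertices.

Paths with one edge give (2.10c). Paths with two edges give the corner equations, which say that all edges meeting at a vertex define the same momentum there. These conditions imply stationarity for longer paths.

The maps (2.12) clearly commute. The solutions are therefore exactly their joint orbits consisting of points that are $k_\alpha$-regular for all $\alpha$. This excludes only a null set of initial points. With $e_k$ the standard basis vectors,

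$$P(z;n)=\det\Big(z-J(0)-\sum_{\alpha=1}^M\frac{n_\alpha h_{k_\alpha}}{p_\alpha}\,e_{k_\alpha}e_{k_\alpha}^T\Big).\tag{2.13}$$

This is affine in each $n_\alpha$, so (1.2) holds in every direction.

The increments of $P$ are positive multiples of the polynomials $U_{k-1}W_k$. As the off-diagonal entries of $J$ tend to zero, these tend to $\prod_{l\ne k}(z-b_l)$, $k=1,\dots,N$, which are linearly independent when the $b_l$ are distinct. By analyticity the $U_{k-1}W_k$ are generically independent.

***Discrete actions***: We next evaluate (2.9) on a solution. Start at a $k$-regular point, and let $(x(\eta),\pi(\eta))$ be obtained by adding $\eta$ to $b_k$. Then $\sum_ix_i'(\eta)=1$. Put

$$\Lambda(\eta)=\mathscr L_{k,1}(x,x(\eta);u),$$

where the $u_a$ are the zeros of $U_{k-1}$. This function is continuous for $\eta\ge0$, and $\Lambda(0)=0$ because $f$ is odd. For $\eta>0$ we use (2.10b) with $p=h_k/\eta$, and then (2.8):

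$$\Lambda'(\eta)=\sum_i\pi_i(\eta)x_i'(\eta)+\ln\frac{\eta}{h_k}=\frac{dS}{d\eta}+\ln\eta.$$

Integrating up to $\delta=h_k/p$ and adding $\delta\ln p$, we find

$$\mathscr L_{k,p}=\tilde S-S+\frac{f(h_k)}{p}.\tag{2.14}$$

The $h_k$ are constant on the whole lattice, so the action around each elementary square vanishes. We have proved the following.

**Theorem 1.** *For any $N$ and any labels $(k_\alpha,p_\alpha)$, the Lagrangians (2.9) have a unique solution on $\mathbb Z^M$ through almost every initial point of $\mathcal M$. Every solution has the form (2.13), obeys the discrete goldfish equation (1.2) in each direction, and satisfies the closure relation*

$$T_\beta\mathscr L_\alpha-\mathscr L_\alpha=T_\alpha\mathscr L_\beta-\mathscr L_\beta.\tag{2.15}$$

*The rank is the number of distinct $k_\alpha$. It takes the maximal value $N$ when all of $1,\dots,N$ occur.*

The 1-form of [8] is the case in which every $k_\alpha$ equals $1$.

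***Remark***: The matrices $\boldsymbol L=O^T\mathrm{diag}(h_l)\,O$ and $\boldsymbol M=\tilde O^TO$ satisfy $\tilde{\boldsymbol L}\boldsymbol M=\boldsymbol M\boldsymbol L$. Using $\tilde X\boldsymbol M-\boldsymbol MX=\tilde O^T(\tilde J-J)O$, we obtain their entries:

$$\boldsymbol L_{ij}=\sqrt{r_ir_j}\sum_{l=0}^{N-1}U_l(x_i)U_l(x_j),\qquad \boldsymbol M_{ij}=\frac{\sqrt{\tilde r_ir_j}\;U_{k-1}(\tilde x_i)U_{k-1}(x_j)}{p\,(\tilde x_i-x_j)}.$$

The rank-one Lax matrix of [8] is the term $l=0$. The full matrix has the $N$ independent eigenvalues $h_1,\dots,h_N$.

## 3 The partial-continuum limit

We now make one direction, with label $(k,p)$, continuous. We put $t_k=n/p$ and $\tilde x=x+\dot x/p$, and let $p\to\infty$.

***The Lagrangian***: In (2.9), the terms with $i=j$ combine with $\delta\ln p$ to give $p^{-1}\sum_if(\dot x_i)$. The terms with $i\ne j$ cancel at order zero because $f$ is odd. Hence $p\mathscr L_{k,p}$ tends to

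$$\mathcal L_k=\sum_{i=1}^N\dot x_i\left(\ln\frac{\dot x_i\,|P'(x_i)|}{U(x_i)^2}-1\right).\tag{3.1}$$

We consider it for $\dot x_i>0$, with the $u_a$ distinct from each other and from the $x_i$.

***Equations of motion***: The relation $\pi_i=\partial\mathcal L_k/\partial\dot x_i$ gives $\dot x_i=r_iU(x_i)^2$. The Legendre transform at fixed $u$ is therefore $\langle U,U\rangle$. The equation for $u_a$ is

$$0=\sum_i\frac{\dot x_i}{x_i-u_a}=\Big\langle U,\frac{U}{z-u_a}\Big\rangle.\tag{3.2}$$

The quotients $U/(z-u_a)$ span the polynomials of degree at most $k-2$, so $U=U_{k-1}$.

Equation (3.2) also says that $\langle U,U\rangle$ is stationary in $u$. Its derivatives in $x$ and $\pi$ thus agree with those of its critical value $h_k$. So the Euler-Lagrange equations are Hamilton's equations for $h_k$ at $k$-regular points. By (2.8) they read $\dot b_k=h_k$, with all other variables constant. This flow commutes with every map (2.12). It is therefore compatible with the corner equations, which again equate the momenta.

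***Closure relation***: On solutions, (2.8) gives

$$\mathcal L_k=\sum_i\pi_i\dot x_i-h_k=\frac{\partial S}{\partial t_k}+f(h_k).\tag{3.3}$$

Comparing with (2.14), we obtain for each remaining discrete direction

$$\frac{\partial\mathscr L_\alpha}{\partial t_k}=T_\alpha\mathcal L_k-\mathcal L_k.\tag{3.4}$$

## 4 The full continuum limit

Taking the same limit in $N$ directions with $k=1,\dots,N$ gives the 1-form $\sum_k\mathcal L_k\,dt_k$. Each $\mathcal L_k$ has its own variables $u$ and contains derivatives with respect to $t_k$ only.

***Equations of motion and closure relation***: By section 3 the solutions are

$$P(z;t)=\det\big(z-J(0)-\mathrm{diag}(h_1t_1,\dots,h_Nt_N)\big),\tag{4.1}$$

on the set of times at which the point is regular. The $N$ flows are independent, and each obeys (1.1). From (3.3),

$$\frac{\partial\mathcal L_k}{\partial t_j}=\frac{\partial^2S}{\partial t_j\partial t_k}=\frac{\partial\mathcal L_j}{\partial t_k}.\tag{4.2}$$

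***Uniqueness of the flows***: The Hamiltonian $h_1$ belongs to many complete commuting families. We now ask which of them are translation invariant and consist of goldfish flows.

Let $F_1=h_1,F_2,\dots,F_N$ be analytic functions with independent differentials on a connected open subset of $\mathcal M$. Assume that they Poisson commute with each other and with $\Pi$. Assume also that their Hamiltonian vector fields $D_k$ obey (1.1), that is, $D_k^2P=0$. By analyticity we may argue locally. We call a function *invariant* if all the $D_k$ annihilate it, or equivalently if it is a function of the $F_k$.

Since $\Pi$ is invariant, we can define the commuting vector fields $E_k=-(\partial\Pi/\partial F_k)D_k$. They satisfy

$$E_k^2P=0,\qquad \sum_kE_kP=\partial_zP.$$

For $I\subset\{1,\dots,N\}$ put $P_I=\big(\prod_{k\in I}E_k\big)P$. Then $\partial_zP_I=\sum_{l\notin I}P_{I\cup\{l\}}$. Differentiating $P$ a total of $N$ times shows that $P_{\{1,\dots,N\}}=1$. In particular, no $E_k$ vanishes.

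If $I$ omits only the index $l$, then $P_I=z-\beta_l$ for some function $\beta_l$, and $E_j\beta_l=0$ for $j\ne l$. For general $I$, with $d=N-|I|\ge1$, differentiating $d-1$ times gives

$$P_I=z^d-\Big(\sum_{l\notin I}\beta_l\Big)z^{d-1}+\dots\tag{4.3}$$

We first claim that an invariant $G$ whose flow obeys (1.1) depends on only one of the $F_k$. Its vector field is $\sum_ks_kE_k$ with invariant coefficients, so

$$\sum_{j<k}s_js_kP_{\{j,k\}}=0.$$

Applying all the $E_l$ with $l\ne j,k$ gives $s_js_k=0$. By analyticity at most one $s_k$ is not identically zero, which proves the claim.

Now suppose that $h_k$ is a function of $F_k$ for all $k\le m$, where $m<N$. This is true for $m=1$. For $k\le m$, the field $E_k$ is a multiple of $\partial/\partial b_k$. Comparing leading coefficients in (2.6b) and (4.3) gives $E_k=-\partial/\partial b_k$. Hence $W_k=P_{\{1,\dots,k\}}$ for $k\le m$, and (4.3) gives $b_m=\beta_m$. Equation (2.6a) becomes

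$$\frac{h_{m+1}}{h_m}W_{m+1}=(z-\beta_m)P_{\{1,\dots,m\}}-P_{\{1,\dots,m-1\}}.$$

Apply $E_j$ with $j>m$ and take the coefficient of $z^{N-m-1}$. On the right it vanishes by (4.3). On the left it is $E_j(h_{m+1}/h_m)$. So $E_jh_{m+1}=0$ for $j>m$, and the same is clear for $j\le m$.

Thus $h_{m+1}$ is invariant. Its flow obeys (1.1), so by the claim it is a function of a single $F_k$. We have $k>m$ because $h_1,\dots,h_{m+1}$ are independent. After renumbering we may take $k=m+1$, which completes the induction.

***Uniqueness of the maps***: Let $\Psi_1=\Phi_{1,p},\Psi_2,\dots,\Psi_N$ be commuting analytic symplectic diffeomorphisms of $\mathcal M$ that are rational in $(b,h)$. Assume that they conserve $\Pi$, have rank $N$ and each obey (1.2). Their on-shell Lagrangians $\ell_k$ are defined up to constants by $d\ell_k=\Psi_k^*\theta-\theta$. Assume that these satisfy the closure relation.

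We use as coordinates the coefficients $\mu$ of $P$ and of $V=h_1W_1$. By (2.7) they identify $\mathcal M$ with an open subset of $\mathbb R^{2N}$. By (2.6a) and Euclid's algorithm they are birationally related to $(b,h)$. Since $V=p(P-P\circ\Psi_1)$, both $P$ and $V$ are affine along the orbits of $\Psi_k$. Thus

$$\Psi_k^t(\mu)=\mu+tD_k(\mu),\qquad t\in\mathbb Z,$$

with a rational vector field $D_k$. We extend this formula to real $t$.

The resultant of $P$ and $V$ equals $\pm e^\Pi=\pm H_N$ on $\mathcal M$. Along the line it is a polynomial in $t$ that is constant on the integers, so it is constant. At a boundary point of $\mathcal M$ the $x_i$ and $r_i$ stay bounded while some $r_i$ or some distance tends to zero, so $H_N\to0$ by (2.5). The line therefore stays in $\mathcal M$.

The group law, commutativity and symplecticity are rational identities in the times. They hold for integer times and hence for all times. As $\mathcal M$ is simply connected, the $D_k$ are commuting Hamiltonian vector fields. Their Hamiltonians $F_k$ commute with $\Pi$, and the brackets $D_jF_k$ are constants.

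Up to a constant, $\ell_k=\int\theta-F_k$, with the integral taken along the flow for unit time. By Stokes' theorem the action around an elementary square is

$$d\theta(D_j,D_k)-(D_jF_k-D_kF_j)=-D_jF_k.$$

Closure thus says that the $F_k$ are in involution. They are generically independent because the rank is $N$, so the previous argument applies. We have proved the following.

**Theorem 2.** *(i) Let $F_1=h_1,F_2,\dots,F_N$ be independent, translation-invariant, analytic Hamiltonians in involution on a connected open subset of $\mathcal M$, each of whose flows obeys (1.1). Then, after renumbering, $F_k$ is locally a function of $h_k$ alone.*

*(ii) Let $\Psi_1=\Phi_{1,p},\Psi_2,\dots,\Psi_N$ be commuting analytic symplectic diffeomorphisms of $\mathcal M$, rational in $(b,h)$ and of rank $N$. Suppose that they conserve $\Pi$, obey (1.2) and satisfy the closure relation. Then, after renumbering, $\Psi_k$ adds a function of $h_k$ to $b_k$ and fixes all other variables.*

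So the maps (2.12) are unique up to their step sizes.

***Remark***: Translation invariance cannot be dropped from (i). For $N\ge2$ one may replace $h_N$ by $F=h_N/b_N$. Its flow is $\dot b_N=F$, $\dot h_N=F^2$, and $P$ is affine in time by (2.4).

## 5 The hyperbolic goldfish system

In this section $P(z)=\prod_i\sinh(z-x_i)$, and $f(\xi)=\int_0^\xi\ln|\sinh\eta|\,d\eta$, which is again odd. We keep $\mathcal M$, $\theta$, the formula (2.3) for $r_i$, and the definition of the rank by the matrix $(T_\alpha P)(x_i)$. We set $H_0=1$ and

$$H_k=\sum_{|I|=k}\ \prod_{i\in I}r_i\prod_{i<j\in I}\sinh^2(x_i-x_j),\qquad h_k=\frac{H_k}{H_{k-1}}.\tag{5.1}$$

We use the known fact that the $H_k$ are in involution. They are the strong-coupling limits of the Ruijsenaars-Schneider integrals [19], and the Hamiltonians of the dual relativistic Toda chain [13].

Their flows are complete. Along the flow of $H_k$ we have $0<\dot x_i\le H_k$, so the positions stay bounded for bounded times. Conservation of $H_1$ and $H_N$ then keeps the $r_i$ bounded, and keeps the $r_i$ and the distances away from zero. Hence the $h_k$ also have complete commuting flows.

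***Auxiliary variables***: We take two increasing sequences $u_a^+$ and $u_a^-$, $a=1,\dots,k-1$, and replace $U^2$ by

$$g(\xi)=\prod_{a=1}^{k-1}e^{u_a^+-u_a^-}\sinh(\xi-u_a^+)\sinh(\xi-u_a^-)=(-4)^{1-k}A(e^{2\xi})B(e^{-2\xi}).\tag{5.2}$$

Here $A$ and $B$ are the monic polynomials with zeros $e^{2u_a^+}$ and $e^{-2u_a^-}$. Put $w_i=e^{2x_i}$. As in (3.2), the function $\sum_ir_ig(x_i)$ is stationary in $u^\pm$ exactly when

$$\sum_ir_iA(w_i)w_i^{-j}=0=\sum_ir_iw_i^jB(w_i^{-1}),\qquad 0\le j\le k-2.$$

So $A$ is the orthogonal polynomial for the weights $r_iw_i^{2-k}$ at the nodes $w_i$, and $B$ is the one for the weights $r_iw_i^{k-2}$ at the nodes $w_i^{-1}$. Both have simple positive zeros. There is thus exactly one critical point $u^\pm$, and it is analytic on $\mathcal M$.

Let $\Delta_k=\det\big(\sum_ir_iw_i^{j-l}\big)_{j,l=1}^k$. Row operations give $\sum_ir_iA(w_i)B(w_i^{-1})=\Delta_k/\Delta_{k-1}$. The Cauchy-Binet formula gives $\Delta_k=(-4)^{k(k-1)/2}H_k$. The critical value is therefore $h_k$.

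We call a point $k$-regular if, at the critical point, $g(x_i)\ne0$ for all $i$. If $A(w_i)=0$, then $A$ is also the orthogonal polynomial for the other $N-1$ nodes. For fixed $r$ and fixed other positions, this allows only finitely many values of $x_i$. The same holds for $B$. So almost every point is regular.

***Exact solution***: At a regular point, freeze $u^\pm$ at its critical value and put

$$v_i=r_ig(x_i),\qquad v=\sum_iv_i,\qquad C(z)=\sum_iv_i\coth(z-x_i).$$

Hamilton's equations for $v$ give

$$\dot x_i=v_i,\qquad \dot v_i=\sum_{j\ne i}\Big(v_j\frac{\partial v_i}{\partial x_j}-v_i\frac{\partial v_j}{\partial x_i}\Big)=2\sum_{j\ne i}v_iv_j\coth(x_i-x_j).$$

This is the hyperbolic goldfish equation. We have $\dot P=-CP$. The function $\ddot P/P=C^2-\dot C$ is rational in $e^{2z}$, has no poles, and tends to $v^2$ as $z\to\pm\infty$. Hence $\ddot P=v^2P$, and

$$\frac{P(z;t)}{P(z;0)}=\cosh vt-\frac{\sinh vt}{v}\,C(z;0).\tag{5.3}$$

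By (5.2), stationarity in $u^\pm$ is equivalent to

$$C(u_a^\pm)=\mp v.\tag{5.4}$$

Equations (5.3) and (5.4) give $P(u_a^\pm;t)=e^{\pm vt}P(u_a^\pm;0)$, so (5.4) persists in time. The frozen $u^\pm$ thus remains critical, and the trajectory is a trajectory of $h_k=v$. By analyticity these formulae hold for all $t$. In particular $P(u_a^\pm;t)\ne0$, so the whole trajectory is $k$-regular.

***Discrete flows***: The Lagrangian is now

$$\mathscr L_{k,p}=\sum_{i,j}f(\tilde x_j-x_i)+\delta\ln p-\sum_i\int_{x_i}^{\tilde x_i}\ln|g(\xi)|\,d\xi,\tag{5.5}$$

with $\delta=\sum_i(\tilde x_i-x_i)$ as before. An edge between ordered configurations is *admissible* if

$$g(x_i)\tilde P(x_i)P'(x_i)<0,\qquad P(u_a^\pm)\tilde P(u_a^\pm)>0$$

for all $i$ and $a$. The equations on such an edge are

$$e^{\pi_i}|g(x_i)|=p|\tilde P(x_i)|,\qquad e^{\tilde\pi_i}|g(\tilde x_i)|=p|P(\tilde x_i)|,\qquad \tilde P(u_a^\pm)=e^{\pm\delta}P(u_a^\pm).\tag{5.6}$$

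The first equation says that $\tilde P/P$ has residue $-v_i/p$ at $x_i$. This function tends to $e^{\mp\delta}$ as $z\to\pm\infty$, so

$$\frac{\tilde P}{P}=\cosh\delta-\frac{C}{p},\qquad v=p\sinh\delta.\tag{5.7}$$

The third equation then becomes (5.4), and therefore $v=h_k$. Comparison with (5.3) shows that $\tilde x$ is reached by the flow of $h_k$ in time $\delta/h_k$.

Now run (5.3) backwards from the end point and set $z=\tilde x_i$. This gives $pP(\tilde x_i)=\tilde v_i\tilde P'(\tilde x_i)$, so the momenta of the flow satisfy the second equation. Thus (5.6) defines the map

$$\Phi_{k,p}=\text{flow of }h_k\text{ for the time }h_k^{-1}\operatorname{arsinh}(h_k/p).\tag{5.8}$$

Conversely, at a regular point this map satisfies (5.4) and (5.7), which imply admissibility and (5.6).

The maps (5.8) commute, because the flows commute and the times are common integrals. From (5.3) we get $\tilde P+\underset{\sim}{P}=2P\cosh\delta$, and hence

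$$\prod_{j=1}^N\frac{\sinh(x_i-\tilde x_j)}{\sinh(x_i-\underset{\sim}{x}{}_j)}=-1.\tag{5.9}$$

For the rank, note that $\tilde P(x_i)=-p^{-1}P'(x_i)\,\partial h_k/\partial\pi_i$. By (5.1), the matrix $(\partial\ln h_k/\partial\pi_i)$ tends to the identity as all $\pi_i-\pi_{i+1}\to+\infty$. It is therefore generically invertible.

***Closure relation***: Parametrise the trajectory by $\eta=h_kt$ and define $\Lambda(\eta)$ as in section 2. The second equation of (5.6), with $p=h_k/\sinh\eta$, gives

$$\Lambda'(\eta)=\sum_i\pi_i(\eta)x_i'(\eta)+\ln\frac{\sinh\eta}{h_k}.$$

Since $\Lambda(0)=0$, we obtain on solutions

$$\mathscr L_{k,p}=\int\theta+f(\delta)-\delta\ln\sinh\delta,\tag{5.10}$$

where the integral is taken along the trajectory. The last two terms depend only on $h_k/p$, so they cancel between opposite edges of a square. The integral of $\theta$ around the square vanishes by Stokes' theorem, because $d\theta$ vanishes on a surface swept out by two flows in involution. This proves the following.

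**Theorem 3.** *For any $N$ and any labels $(k_\alpha,p_\alpha)$, the Lagrangians (5.5) have a unique solution on $\mathbb Z^M$ through almost every initial point of $\mathcal M$. Every solution obeys the discrete hyperbolic goldfish equation (5.9) in each direction and satisfies the closure relation (2.15). The rank is the number of distinct $k_\alpha$, and so can be made equal to $N$.*

## 6 The connection to the lattice KP systems

We return to the rational case. As in [8], we take the characteristic polynomial $\tau=P(z;n)$ as the $\tau$-function, and we write $\tau_\alpha=T_\alpha\tau$. When all $k_\alpha=1$, it depends on a single combination of the times. For distinct $k_\alpha$ this is no longer so.

Let $R=(z-J)^{-1}$ and $\delta_\alpha=h_{k_\alpha}/p_\alpha$, and introduce

$$\sigma_{\alpha\beta}=\sigma_{\beta\alpha}=\sqrt{\delta_\alpha\delta_\beta}\;\tau R_{k_\alpha k_\beta}.$$

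A step in direction $\gamma$ changes $J$ by a matrix of rank one. Writing $k=k_\gamma$, we have

$$\tau_\gamma=\tau-\sigma_{\gamma\gamma},\qquad T_\gamma R=R+\frac{\delta_\gamma Re_ke_k^TR}{1-\delta_\gamma R_{kk}}.$$

These relations give

$$\tau\,T_\gamma\sigma_{\alpha\beta}-\tau_\gamma\,\sigma_{\alpha\beta}=\sigma_{\alpha\gamma}\sigma_{\gamma\beta},\qquad \tau_\alpha\tau_\gamma-\tau\tau_{\alpha\gamma}=\sigma_{\alpha\gamma}^2,\tag{6.1}$$

where the second equation is the case $\beta=\alpha$ of the first. This is the bilinear form of the discrete Darboux (multicomponent lattice KP) system, in its symmetric reduction.

Now take three directions $1,2,3$. Both $\tau$ and $\sigma_{23}$ are affine in $n_1$, the latter being a multiple of a cofactor of $z-J$. By (6.1), the quadratic polynomial $\tau_2\tau_3-\tau\tau_{23}$ in $n_1$ is a perfect square. Its discriminant therefore vanishes:

$$(\tau\tau_{123}+\tau_1\tau_{23}-\tau_2\tau_{13}-\tau_3\tau_{12})^2=4(\tau_2\tau_3-\tau\tau_{23})(\tau_{12}\tau_{13}-\tau_1\tau_{123}).\tag{6.2}$$

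This is the lattice CKP equation of Kashaev [20]. Its relation to minors of symmetric matrices is well known [21, 22]. Theorem 1 supplies a Lagrangian 1-form for the zeros of the solutions (2.13).

## 7 Summary

The discrete Lagrangian 1-form of the rational goldfish system has been extended from rank one to rank $N$. The $k$-th Lagrangian contains $k-1$ auxiliary variables, which the variational equations turn into the zeros of an orthogonal polynomial. Every direction obeys the same goldfish equation, and the closure relation holds in discrete, semi-discrete and continuous time. Translation invariance singles out these flows among all completions by goldfish flows. The hyperbolic system has a discrete 1-form of rank $N$ as well, and the rational $\tau$-function solves the lattice CKP equation. Uniqueness has been proved only in the rational case, and we have not considered elliptic interactions.
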